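\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Focusing Theorems for Spinning Test Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove focusing theorems for congruences of spinning test particles obeying the full Mathisson-Papapetrou-Dixon equations with the Tulczyjew condition. We first close the Raychaudhuri equation by adjoining an equation for the spin gradient. Under the strong energy condition, and for a small spin-curvature parameter $\epsilon$, an initially irrotational converging congruence either forms a caustic within the classical time, up to $O(\epsilon)$, or is compressed into a filament of relative volume $O(\epsilon^2)$. If the collapse is localized, world-lines cross for every continuous distribution of sufficiently small spins. An exact solution in a vacuum plane wave shows that the exponent $2$ is optimal, and that without localization an arbitrarily small spin can remove the caustic.
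\end{abstract}

\section{Introduction}
Much of the importance of the Raychaudhuri equation comes from the focusing theorem. Under the strong energy condition, an irrotational congruence of time-like geodesics with initial expansion $\Theta_0<0$ reaches a caustic within proper time $3/|\Theta_0|$. This is the local ingredient of the singularity theorems, see \cite{hawk,kar} for reviews.

Once a force acts on the particles, the divergence of their acceleration enters the equation, and vorticity may be generated. Both can oppose focusing. Such effects have been studied for magnetized media \cite{tsagas} and for charged particles with Lorentz-violating dispersion relations \cite{ara}.

A particle with spin is accelerated by the curvature itself, according to the Mathisson-Papapetrou-Dixon (MPD) equations \cite{dix,ehl}. Spin has been included in the Raychaudhuri equation for fluids \cite{smal} and for theories with torsion \cite{luz,cem}, where focusing theorems hold under conditions on the torsion \cite{mena}. For MPD particles, Mohseni \cite{moh} used the formalism of \cite{abre} to obtain Raychaudhuri equations for the momentum, velocity and spin vectors. He noted that the spin terms stood in the way of a general focusing theorem. Recent work on Dirac flows \cite{manna} meets the same obstacle, a spin term of indefinite sign. We know of no focusing theorem for MPD congruences in a general space-time.

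Here we prove two such theorems. The first concerns a single world-line and shows that spin can avoid a caustic only by a bounce of a thin filament. The second shows that in a localized collapse some world-lines must cross, however rapidly the spin direction varies. Neither assumes a symmetry or a sign for the spin terms. Both require small spin, but the equations are not truncated. The second uses Warner's argument on multiple conjugate points \cite{warner}, which belongs to the study of non-injectivity of exponential maps begun in \cite{morse}; see \cite{bhow} for focal points of submanifolds.

In the following sections we put the equations of motion in tetrad form, derive the closed Raychaudhuri equations, and prove the focusing theorems. We then construct a beam in a gravitational wave which shows that they are sharp. The last section discusses the results.

\section{The Equations of Motion}
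The space-time is smooth, oriented and time-oriented, with signature $(-+++)$ and $[\nabla_\mu,\nabla_\nu]X^\alpha={R^\alpha}_{\beta\mu\nu}X^\beta$. The MPD equations and the Tulczyjew condition are
\begin{equation}\label{mpd}
\dot s^{\mu\nu}=p^\mu v^\nu-p^\nu v^\mu,\qquad
\dot p^\mu=-\tfrac12{R^\mu}_{\nu\alpha\beta}v^\nu s^{\alpha\beta},\qquad
s^{\mu\nu}p_\nu=0 .
\end{equation}
They conserve the mass $m$ and the spin magnitude $s$. Put $\pi=p/m$, $\ell=s/m$ and $a=\dot\pi$. We fix the parameter $\tau$ by $v\cdot\pi=-1$, so that $v=\pi+f$ with $f\perp\pi$.

Choose an oriented orthonormal tetrad with $e_0=\pi$ and $s^{\mu\nu}=s(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu)$. Then $\sigma=e_3$ is the spin direction. We use tetrad indices $i,j=1,2,3$ and $A=1,2$, and the vector product of the space orthogonal to $\pi$. Differentiating $s^{\mu\nu}\pi_\nu=0$ and $s^{\mu\nu}\sigma_\nu=0$, one finds that (\ref{mpd}) is equivalent to
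\begin{equation}\label{eom}
f=\ell\,\sigma\times a,\qquad \dot\sigma=(a\cdot\sigma)\pi,\qquad a_i=-\ell R_{i\nu12}v^\nu .
\end{equation}
With $D=1+\ell^2R_{1212}$, the first and last of these give
\begin{equation}\label{acc}
a_A=-\frac{\ell}{D}R_{A012},\qquad a_3=-\ell\,(R_{3012}+R_{3A12}f^A),
\end{equation}
which is the known momentum-velocity relation \cite{ehl}. Where $D\ne0$, we thus have a smooth system of ordinary differential equations for $(x,\pi,\sigma)$ that depends smoothly on $\ell$. At $\ell=0$ it describes a geodesic with parallel $\sigma$.

From now on the tetrad is transported by $\dot e_i=a_i\pi$, which is consistent with (\ref{eom}). A dot on tetrad components is an ordinary derivative.

\section{The closed Raychaudhuri equations}
Deviation equations for spinning particles were introduced in \cite{nieto,mohplb}. We need them in solved form.

Consider a family of solutions $x(\tau,\lambda)$ with a common $\ell$, and let $\delta$ be the covariant $\lambda$-derivative at $\lambda=0$. Parametrize the neighbouring world-lines by $\partial_\tau x=(1+\lambda\psi+O(\lambda^2))v$, with $\psi$ chosen so that $\xi=\partial_\lambda x$ stays orthogonal to $\pi$. Write
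\[
\delta\pi=\beta,\qquad \delta\sigma=\beta_3\pi+\eta,\qquad \eta=\eta^Ae_A .
\]
Then $\delta e_A=\beta_A\pi-\eta_A\sigma$, up to an irrelevant rotation about $\sigma$. Let $\Delta a$ and $\Delta f$ be the parts of $\delta a$ and $\delta f$ orthogonal to $\pi$. Since $f\cdot\pi=0$, we have $\delta v=\beta+\Delta f+(f\cdot\beta)\pi$. Varying (\ref{eom}) gives
\begin{align}
\Delta f&=\ell\,(\eta\times a+\sigma\times\Delta a),\label{df}\\
\Delta a_i&=-\ell\,v^\nu\big(\xi^j\nabla_jR_{i\nu12}+R_{i\nu02}\beta_1+R_{i\nu10}\beta_2-R_{i\nu32}\eta_1-R_{i\nu13}\eta_2\big)\nonumber\\
&\quad-\ell R_{i012}\,f\cdot\beta-\ell R_{ij12}(\beta+\Delta f)^j .\label{da}
\end{align}
The linear system for $\Delta a$ has determinant $D^2$. Hence $\Delta a$ and $\Delta f$ are definite linear functions of $(\xi,\beta,\eta)$.

We now commute the $\tau$- and $\lambda$-derivatives of $x$, $\pi$ and $\sigma$. The $\pi$-component of the first relation gives $\psi=a\cdot\xi-f\cdot\beta$. The spatial components give
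\begin{align}
\dot\xi_i&=\beta_i+\Delta f_i+\psi f_i,\nonumber\\
\dot\beta_i&=R_{i0\mu j}v^\mu\xi^j+\Delta a_i+\psi a_i,\label{dev}\\
\dot\eta_A&=R_{A3\mu j}v^\mu\xi^j+a_3\beta_A-a_A\beta_3 .\nonumber
\end{align}

In a congruence, $\beta=B\xi$ and $\eta=N\xi$, where
\[
B_{ij}=e_i\cdot\nabla_j\pi,\qquad N_{Aj}=e_A\cdot\nabla_j\sigma .
\]
Then $\Delta a={\cal A}\xi$ and $\Delta f={\cal F}\xi$, with matrices ${\cal A},{\cal F}$ that are affine in $(B,N)$ and are read off from (\ref{df}) and (\ref{da}). Put $\Psi=a-B^Tf$ and $L=B+{\cal F}+f\Psi^T$. Eqs. (\ref{dev}) become $\dot\xi=L\xi$ together with
\begin{align}
\dot B_{ij}&=-(BL)_{ij}+R_{i0\mu j}v^\mu+{\cal A}_{ij}+a_i\Psi_j,\label{ricB}\\
\dot N_{Aj}&=-(NL)_{Aj}+R_{A3\mu j}v^\mu+a_3B_{Aj}-a_AB_{3j}.\label{ricN}
\end{align}
Split $B$ into the expansion $\Theta=\nabla_\mu\pi^\mu$, the shear $\varsigma$ and the vorticity $\omega$. The trace of (\ref{ricB}) is
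\begin{equation}\label{ray}
\dot\Theta=-R_{\mu\nu}\pi^\mu v^\nu-\tfrac13\Theta^2-\varsigma_{ij}\varsigma_{ij}+\omega_{ij}\omega_{ij}
+\tr({\cal A}-B{\cal F})+\Psi\cdot(a-Bf).
\end{equation}
This is Eq. (14) of \cite{moh} with the divergence of the spin force evaluated. The system (\ref{ricB})-(\ref{ricN}) is closed along each world-line and is exact in the spin.

Define $J(\tau)$ by $\xi(\tau)=J(\tau)\xi(0)$. Its singular values $d_1\le d_2\le d_3$ are the principal stretch factors of a small element of the congruence. Its determinant $V$ is the relative volume, and $\dot V/V=\nabla_\mu v^\mu$. A caustic is a zero of $V$. Since (\ref{dev}) is linear, $J$ remains smooth through caustics.

\section{Focusing}
The quantities $B$ and $N$ are unbounded near a caustic, so the spin terms in (\ref{ray}) cannot be treated as small there. We work with $J$ instead, and use a Riccati variable that stays regular at the focus.

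\medskip\noindent{\bf Lemma.} {\it Let $J_0''=-EJ_0$ on $[0,\bar t\,]$ with $J_0(0)=1$. Let $E(t)$ and $J_0'(0)$ be symmetric with norms at most $\Lambda$, and let $t_*<\bar t$ be the first zero of $\det J_0$. There are $c,h_0,C>0$, depending only on $\Lambda$ and $\bar t$, such that for $t\le\min(t_*+h_0,\bar t)$ the matrix $Q=cJ_0-J_0'$ has $\det Q>0$ and $|Q^{\pm1}|\le C$. The matrix $W=J_0Q^{-1}$ is symmetric, $W(t_*)\ge0$, and}
\begin{equation}\label{W}
W'=-(1-cW)^2-WEW .
\end{equation}

\noindent{\it Proof.} The matrix $J_0^TJ_0'$ is symmetric, because its antisymmetric part is constant. For $t<t_*$, the symmetric matrix $K=J_0'J_0^{-1}$ obeys $K'=-K^2-E\le\Lambda$. With $c=\Lambda(1+\bar t)+1$ we get $c-K\ge1$. Hence $\det Q>0$ and $0<W=(c-K)^{-1}\le1$.

From $J_0=WQ$ and $J_0'=(cW-1)Q$ we find $Q'=(c^2W-c+EW)Q$. Gronwall's inequality then bounds $Q^{\pm1}$ up to $t_*$. Since $Q'=cJ_0'+EJ_0$ is bounded on $[0,\bar t\,]$, the bounds persist for a further time $h_0$. Finally, $Q^TWQ=Q^TJ_0$ is symmetric, and differentiating $W$ gives (\ref{W}). \hfill$\square$

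\medskip
Consider a world-line of a congruence with $\Theta(0)<0$, and put $T=3/|\Theta(0)|$. Assume that it exists for $0\le\tau\le2T$, and define
\begin{equation}\label{eps}
\kappa=\max_{[0,2T]}\big(T^2|R|+T^3|\nabla R|\big),\qquad
\epsilon=\frac{\kappa\ell}{T}+T|\omega(0)| .
\end{equation}
Here $|R|$ and $|\nabla R|$ are the Euclidean norms of the tetrad components of the Riemann tensor and its derivative. For an initially irrotational congruence, $\epsilon$ is just the spin-curvature parameter.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that $R_{\mu\nu}\pi^\mu\pi^\nu\ge0$ along the world-line, and that $\kappa$, $T|B(0)|$, $T|N(0)|$ and $\ell/T$ are at most $\Lambda$. There are $\epsilon_0,C>0$, depending only on $\Lambda$, with the following property. If $\epsilon\le\epsilon_0$, there is a time $\tau_*\le T$ such that either

{\rm(a)} a caustic occurs at some $\tau\le\tau_*+C\epsilon T$, or

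{\rm(b)} $d_1,d_2\le C\epsilon$ and $0<V\le C\epsilon^2$ at $\tau_*$.

\noindent Moreover, if there is no caustic up to $\tau_*+hT$, where $C\epsilon\le h\le1/C$, then $d_3(\tau_*)\ge h/C$.}

\medskip\noindent{\it Proof.} Take $T=1$. All constants depend only on $\Lambda$. By (\ref{eom}) and (\ref{acc}), $D-1$, $a$ and $f$ are $O(\epsilon)$. By (\ref{df}) and (\ref{da}), $\Delta a$ and $\Delta f$ are $O(\epsilon)(|\xi|+|\beta|+|\eta|)$. So the system (\ref{dev}) has bounded coefficients, and its solutions with $|\xi(0)|=1$ are bounded on $[0,2]$. They satisfy
\[
\dot\xi=\beta+O(\epsilon),\qquad \dot\beta=-E\xi+O(\epsilon),\qquad E_{ij}=R_{i0j0}.
\]
Let $J_0$ solve $\ddot J_0=-EJ_0$ with this $E$, with $J_0(0)=1$, and with $\dot J_0(0)$ equal to the symmetric part of $B(0)$. Gronwall's inequality gives $J=J_0+O(\epsilon)$ on $[0,2]$.

Since $\tr E\ge0$, the function $\theta=\tr(\dot J_0J_0^{-1})$ obeys $\dot\theta\le-\theta^2/3$, with $\theta(0)=-3$. Hence $\det J_0$ has a first zero $\tau_*\le1$. If $\epsilon=0$, this proves (a) and makes the last assertion vacuous for $h>0$. So let $\epsilon>0$.

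By the Lemma, $|JQ^{-1}-W|\le\epsilon'=C_1\epsilon$ and $|\dot W|\le C_2$ up to $\tau_*+h_0$. If all eigenvalues of $W$ exceed $\epsilon'$ in modulus, the segment from $W$ to $JQ^{-1}$ consists of invertible matrices. In that case $V$ has the sign of $\det W$.

Let $0=w_1\le w_2\le w_3$ be the eigenvalues of $W(\tau_*)$, and let $b$ be a unit vector in its kernel. Since $|W(\tau_*+h)b|\le C_2h$, Eq. (\ref{W}) gives $b\cdot W(\tau_*+h)b\le-h/2$ for small $h>0$. At $h=4\epsilon'$, the lowest eigenvalue is therefore at most $-2\epsilon'$. The other two are at least $w_2-4C_2\epsilon'$.

If $w_2>(4C_2+1)\epsilon'$, it follows that $V(\tau_*+4\epsilon')<0$, and (a) holds. Otherwise $J=WQ+O(\epsilon)$ has two singular values of size $O(\epsilon)$ at $\tau_*$, and the third is bounded. Then (b) holds unless (a) does.

For the last assertion, suppose that $w_3\le h/4$, with $h$ small and $h\ge8\epsilon'$. Then $W=O(h)$ on $[\tau_*,\tau_*+h]$, so (\ref{W}) gives $\dot W\le-1/2$ there. Thus $W(\tau_*+h)\le-h/4\le-2\epsilon'$. All three eigenvalues are negative, and $V(\tau_*+h)<0$. If there is no caustic, we must therefore have $w_3>h/4$. This gives $d_3\ge h/C$ when $h\ge C\epsilon$. \hfill$\square$

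\medskip
In both cases the number density $1/V$ grows by at least the factor $1/(C\epsilon^2)$. Collapse to a sheet or to a point survives as a true caustic, and only a filament can bounce. We now show that an isolated cloud cannot escape in this way.

Let the space-time contain no closed time-like curves. Let $\cal S$ be a smooth space-like hypersurface with future unit normal $n$, and let $U\subset\cal S$ be open with compact closure. Suppose that the normal geodesics $\gamma_y(t)=\varphi(t,y)$, $y\in\bar U$, exist for $0\le t\le t_1$. In parallel frames, $J_0(t,y)=\partial_y\varphi$ takes values orthogonal to $\gamma_y'$ and satisfies the Jacobi equation of the Lemma. A focal point is a zero of $\det J_0$, and its multiplicity is $\dim\ker J_0$.

Fix a unit of length. A {\it $\rho$-cloud} is a family of solutions of (\ref{eom}), one starting from each $y\in U$, such that
\begin{itemize}
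\item $\ell$ and the initial values of $\pi$ and $\sigma$ are continuous in $y$;
\item $\ell\le\rho$, and the initial rapidity of $\pi$ relative to $n$ is at most $\rho$.
\end{itemize}
No bound is imposed on the spin gradient or on the vorticity.

We say that {\it crossing is unavoidable before $t$} if, for some $\rho>0$, every $\rho$-cloud has two distinct world-lines that meet at parameter values less than $t$, and every $\rho$-cloud with $C^1$ data also has a caustic before $t$.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that the normal congruence has expansion $\Theta_0<0$ at $y_0\in U$, that $R_{\mu\nu}\gamma'^\mu\gamma'^\nu\ge0$ along $\gamma_{y_0}$, and that $t_1>T=3/|\Theta_0|$. Let $t_0\le T$ be the earliest focal time among the geodesics from $\bar U$.

{\rm(i)} Suppose that the collapse is localized, meaning that no geodesic from $\partial U$ has a focal point at $t_0$. Then crossing is unavoidable before every $t\in(t_0,t_1]$.

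{\rm(ii)} Without this assumption, either crossing is unavoidable before every $t\in(T,t_1]$, or all the geodesics from a neighbourhood of $y_0$ have double focal points lying on a single curve.}

\medskip\noindent{\it Proof.} The classical focusing theorem gives a focal point on $\gamma_{y_0}$ by time $T$, so $t_0\le T$ exists by compactness. The rest of the proof has three steps.

\smallskip
{\it Step 1: if $\det J_0(t_-,y_-)<0$ for some $t_-<t$ and $y_-\in U$, crossing is unavoidable before $t$.}

Let $\Phi(\tau,y)$ be the position map of a $\rho$-cloud. At $\rho=0$ the possible initial states form a compact set, because $\sigma$ ranges over a sphere. By smooth dependence on data and parameters, for small $\rho$ all world-lines exist up to $t_1$ and are time-like. Moreover $\Phi$ is continuous and lies within $O(\rho)$ of $\varphi$, uniformly over all $\rho$-clouds.

Take a coordinate ball $U'\subset U$ about $y_-$. In $(0,t)\times U'$, choose two small closed balls that $\varphi$ maps diffeomorphically into oriented charts, one with $\det J_0>0$ and one with $\det J_0<0$. For small $\rho$, homotopy invariance shows that $\Phi$ has degree $+1$ on the first ball and $-1$ on the second, at the $\varphi$-images of their centres.

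A continuous injection between connected oriented manifolds of equal dimension is a homeomorphism onto an open set, and has the same local degree everywhere \cite{dold}. Hence $\Phi$ is not injective. A world-line cannot meet itself, so two distinct world-lines meet. If $\Phi$ is $C^1$, degree $-1$ forces its Jacobian to be negative somewhere. The Jacobian is initially positive on that world-line, so there is a caustic.

\smallskip
{\it Step 2: if $t_*$ is the first focal time of $\gamma_{y_*}$ and $\det J_0\ge0$ near $(t_*,y_*)$, the nearby geodesics have double focal points on a single curve.}

By the Lemma and continuity, $W(t,y)$ is smooth and symmetric near $(t_*,y_*)$, and $\det W\ge0$ there. At $(t_*,y_*)$ we have $W\ge0$, and $W'=-1$ on $\ker W$. If the kernel had dimension $1$ or $3$, then $\det W$ would be negative just after $t_*$. So it has dimension $2$.

The largest eigenvalue $w_3$ is then positive and simple nearby. The sum $w_1+w_2=\tr W-w_3$ is smooth, and its $t$-derivative at $(t_*,y_*)$ is $-2$. It therefore vanishes on a smooth graph $t=t_c(y)$. On this graph $0\le\det W=-w_2^2w_3$, so $w_1=w_2=0$. Thus $J_0(t_c(y),y)$ has rank one for all $y$ near $y_*$.

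The next calculation is Warner's \cite{warner}, adapted to focal points. Let $X,Y$ be smooth vector fields spanning the kernel of $J_0(t_c(y),y)$. In a chart, differentiate $\partial_y\varphi(t_c(y),y)Y=0$ along $X$, and subtract the same relation with $X$ and $Y$ exchanged. The second $y$-derivatives of $\varphi$ cancel, leaving
\[
J_0'Z=-J_0[X,Y],\qquad Z=X(t_c)\,Y-Y(t_c)\,X\in\ker J_0 .
\]
The symmetry of $J_0^TJ_0'$ gives
\[
|J_0'Z|^2=-J_0'Z\cdot J_0[X,Y]=-J_0Z\cdot J_0'[X,Y]=0 .
\]
A Jacobi field that vanishes together with its derivative is zero. Hence $Z=0$, that is, $X(t_c)=Y(t_c)=0$.

The focal map $\zeta(y)=\varphi(t_c(y),y)$ has differential $J_0+\gamma_y'\,dt_c$. This kills $X$ and $Y$ and has rank exactly one. By the constant rank theorem, there are local coordinates $(y^1,y^2,y^3)$ in which $\zeta$ and $t_c$ depend only on $y^3$, with $d\zeta/dy^3\neq0$. This proves Step 2. Steps 1 and 2 together prove (ii).

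\smallskip
{\it Step 3: proof of {\rm(i)}.}

By Step 1, it suffices to exclude that $\det J_0\ge0$ on $(0,t)\times U$ for some $t>t_0$. Suppose that this holds. Let $q$ be a focal point reached at time $t_0$, and put
\[
{\cal Z}=\{y\in\bar U:\ \det J_0(t_0,y)=0,\ \varphi(t_0,y)=q\}.
\]
This set is compact, and by localization it lies in $U$. Fix a future unit time-like vector $n_q$ at $q$. Choose $y_*\in\cal Z$ at which the Lorentz factor $-n_q\cdot\gamma_y'(t_0)$ is largest, and apply Step 2 at $(t_0,y_*)$.

The surface $y^3=y_*^3$ lies in $\cal Z$. Since $t_c\ge t_0$, we have $dt_c=0$ on it. So the fixed non-zero vector $d\zeta/dy^3$ at $q$ equals $J_0\partial_3$ at every point of the surface, and is orthogonal to all the velocities $\gamma_y'(t_0)$. These velocities therefore lie in a hyperbolic plane of unit time-like vectors.

The map $y\mapsto\gamma_y'(t_0)$ on the surface has differential $J_0'|_{\ker J_0}$, which is injective. Its image thus contains a neighbourhood of $u_*=\gamma_{y_*}'(t_0)$ in that plane. Along a curve $u_*\cosh r+e\sinh r$ in the plane, the Lorentz factor is positive and equals its own second derivative. It has no local maximum at $r=0$, which contradicts the choice of $y_*$. \hfill$\square$

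\section{Applications}
The energy condition holds in every vacuum space-time. In the Kerr geometry, for example, both theorems apply to arbitrary orbits and spin directions, as long as the required segments avoid the singularity.

Localization can be checked by Riccati comparison \cite{esch}. Suppose that the geodesics from $\partial U$ have $J_0'(0)\ge-K_0$ and $E\le\Omega^2$. They then have no focal point as long as $\cos\Omega t-(K_0/\Omega)\sin\Omega t$ stays positive. If it stays positive on $[0,T]$, Theorem 2(i) applies.

We now show that the exceptional cases of both theorems occur. In this section $i,j=1,2$, and a prime means $d/du$. Consider the vacuum sandwich wave
\begin{equation}\label{pw}
ds^2=-2\,du\,dw+H_{ij}x^ix^j\,du^2+dx^idx^i,\qquad H=\alpha\chi'(u)\,{\rm diag}(1,-1),
\end{equation}
where $\chi\not\equiv0$ is smooth with compact support in $(0,1)$, and $\alpha>0$. Its curvature is $R_{uiuj}=-H_{ij}$, and $k=\partial_w$ is parallel. Single spinning particles in plane waves have been studied in \cite{mtw,wang,andr}. We derive the form of the solution that we need, without claiming it as new.

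Since $k\cdot a=0$, the component $\pi^u$ is constant, and we take $\pi^u=1$. The vectors
\[
\hat e_i=\partial_i+\pi^i\partial_w,\qquad \hat e_3=k-\pi
\]
form an orthonormal triad orthogonal to $\pi$, which we take to be right-handed. They satisfy $\nabla_v\hat e_i=a_ik$ and $\nabla_v\hat e_3=-a$. Let $\sigma_1,\sigma_2,\sigma_3$ be the components of $\sigma$ in this triad, and put $z=(-\sigma_2,\sigma_1)$. Then $s^{uj}=sz_j$, and (\ref{mpd}) gives $a=-\ell v^u(Hz)_i\hat e_i$. From (\ref{eom}) we obtain
\[
\dot\sigma_i=\sigma_3a_i,\qquad \dot\sigma_3=-a\cdot\sigma,\qquad
v^u=\frac1{1-\ell^2z\cdot Hz},\qquad v^i=v^u\pi^i+\ell\dot z_i .
\]
Using $\Gamma^i_{uu}=-H_{ij}x^j$, the equations of motion reduce exactly to
\begin{gather}
(x-\ell z)'=\pi_\perp,\qquad \pi_\perp'=H(x-\ell z),\label{X}\\
(\sigma_1,\sigma_2,\sigma_3)'=\ell\alpha\chi'\,(\sigma_2\sigma_3,\ \sigma_1\sigma_3,\ -2\sigma_1\sigma_2),\label{top}
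\end{gather}
where $\pi_\perp=(\pi^1,\pi^2)$. Eq. (\ref{top}) is an autonomous flow on the sphere, run for the time $\ell\alpha\chi(u)$. As $\chi$ returns to zero, the spin components after the wave equal those before it.

Let $P={\rm diag}(P_1,P_2)$ solve $P''=HP$ with $P(0)=1$ and $P'(0)=0$. For small $\alpha$, the ratios $r_i=P_i'/P_i$ obey $r_i'=\pm\alpha\chi'-r_i^2$ on $[0,1]$. Hence
\[
P_i(1)=1+O(\alpha),\qquad r_i(1)=-\int_0^1r_i^2\,du=-\alpha^2\!\int_0^1\chi^2du+O(\alpha^3).
\]
So the $P_i$ are decreasing affine functions for $u\ge1$. At $u_*=1+(2\alpha^2\int\chi^2du)^{-1}$ they equal $\frac12+O(\alpha)$. Fix $\alpha$ so small that $P_i>0$ on $[0,u_*]$ and $P_i(u_*)<1$.

With $I_i(u)=\int_0^uP_i^{-2}du$, define
\[
b_i=P_i\Big(1-\frac{I_i(u)}{I_i(u_*)}\Big),\qquad K_i=b_i'(0)=-\frac1{I_i(u_*)}<0,
\]
and continue $b_i$ as an affine function beyond $u_*$. The diagonal matrix $b$ solves $b''=Hb$. It is positive on $[0,u_*)$, and both of its entries vanish at $u_*$.

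With $K={\rm diag}(K_1,K_2)$, we launch a beam at $u=0$ with arbitrary $w$ and
\begin{equation}\label{data}
x=y,\qquad \pi_\perp=Ky,\qquad (\sigma_1,\sigma_2)=Ky,\qquad \sigma_3>0,\qquad |Ky|\le\tfrac12 .
\end{equation}
Before the wave arrives, $\pi_\mu=-\partial_\mu S$ with $S=w+\frac u2-\frac12\sum_i(b_i'/b_i)(x^i)^2$. The beam is therefore orthogonal to the space-like hypersurfaces of constant $S$, and $\Theta(0)=K_1+K_2<0$. On the axis $y=0$ we have $\delta\sigma=\delta\sigma_i\,\hat e_i-\delta\pi=0$. So $N(0)=0$ there: neighbouring spins are initially parallel.

\medskip\noindent{\bf Theorem 3.} {\it For $\ell=0$, every world-line of the beam {\rm(\ref{data})} reaches a caustic at $u_*$. For every sufficiently small $\ell>0$, the world-lines are time-like, exist for all $\tau\ge0$, never meet, and have no caustic. On each of them, $\inf V$ lies between two positive multiples of $\ell^2$.}

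\medskip\noindent{\it Proof.} Since $f=O(\ell^2)$ and $v^u=1+O(\ell^2)$, the world-lines are time-like and $u$ increases without bound along them. Let $z_0=(-K_2y^2,K_1y^1)$ be the initial value of $z$. The solution of (\ref{X}) is
\begin{equation}\label{sol}
x(u,y)=b(u)y+\ell\,\big(z(u,y)-P(u)z_0\big).
\end{equation}
Translation in $w$ is a symmetry of the beam and $\det g=-1$, so $V=v^u\det(\partial x/\partial y)$. For $u\ge1$ we have $z=z_0$ and $v^u=1$. Thus $x$ is linear in $y$ there, and
\begin{equation}\label{vol}
V=b_1b_2+\ell^2K_1K_2(1-P_1)(1-P_2).
\end{equation}
Here $b_1b_2$ is a positive multiple of $(u-u_*)^2$. For $\ell=0$ this gives the caustic.

Choose $u_1\in[1,u_*)$ with $P_i(u_1)<1$ for both $i$. For $u\ge u_1$, the second term in (\ref{vol}) is at least a positive multiple of $\ell^2$, and at $u_*$ it is the only term. For $0\le u\le u_1$, the matrix $b^{-1}$ is bounded, and the map (\ref{sol}) differs from $by$ by $O(\ell)$ in $C^1$ on the convex set $|Ky|\le\frac12$. For small $\ell$ it is therefore injective, with Jacobian bounded away from zero.

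So world-lines with different $y$ never meet. Those with the same $y$ are translates of each other in $w$, and do not meet either. \hfill$\square$

\medskip
On the axis, the hypotheses of Theorem 1 hold with $\Lambda$ independent of $\ell$ and with $\epsilon$ proportional to $\ell$. Hence case (b) cannot be dropped, and its exponent $2$ cannot be raised. At $\ell=0$ the beam focuses on the null line $u=u_*$, $x=0$, which is the exceptional case of Theorem 2(ii). Hence localization cannot be dropped from Theorem 2(i).

\section{Discussion}
We have answered, for small spin, the focusing question left open in \cite{moh}. The classical theorem is false for spinning particles as it stands. By Theorem 3 it fails in vacuum, with no initial vorticity and arbitrarily small spin, so no energy condition satisfied by the vacuum can restore it.

The failure is nevertheless confined. Along one world-line it requires a filament whose volume has already fallen to $O(\epsilon^2)$. For a whole cloud it requires the normal geodesics to focus on a curve, and this cannot happen at all of the earliest focal points of a localized collapse.

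The results concern the representative world-lines of test particles, and imply nothing about space-time singularities. The beam of Theorem 3 narrows to a radius below $\ell$, so extended bodies following these world-lines would touch. The threshold for $\rho$ in Theorem 2 depends on the geometry and on $t$, and we have not estimated it. We make no claim for large spin. Finally, the proof of Theorem 2 uses only continuous dependence on the data and uniform convergence to geodesics. It therefore applies to any other supplementary condition, or higher multipole model, with these two properties.

\end{document}
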